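\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hilb}{Hilb}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Solomon-Terao polynomials and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe proved that the Solomon-Terao polynomial of a tame arrangement of $n$
hyperplanes is monic of degree $n$, and extended this to multiarrangements and
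to higher orders. His proof rests on a bound for the Castelnuovo-Mumford
regularity. We give a short proof which uses only partial fractions and linear
algebra. It works for every multiarrangement over every field, so the tameness
assumption can be removed. The polynomiality of the Solomon-Terao series, which
the earlier proof takes as an input, follows from the same computation.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a vector space of dimension $\ell\ge 1$ over an arbitrary field
$\K$, and $S=\K[x_1,\ldots,x_\ell]$ is the symmetric algebra of $V^*$. We view the
vectors of $V$ as constant derivations, of degree zero, so that
$\wedge^p\Der S=S\otimes\wedge^pV$. A \textbf{multiarrangement} $(\A,m)$ is a finite
set $\A$ of linear hyperplanes $H=\ker\alpha_H$ together with a map
$m:\A\to\Z_{>0}$. We omit $m$ when $m\equiv1$. Put
$$
Q:=\prod_{H\in\A}\alpha_H^{m(H)},\qquad n:=|m|=\deg Q,
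$$
and write $L(\A)$ for the set of intersections of hyperplanes of $\A$, including
$V$ itself. We call $\A$ \textbf{essential} if $\{0\}\in L(\A)$.

\begin{define}
(1)\,\, The \textbf{logarithmic derivation modules} are $D^0(\A,m):=S$ and, for
$1\le p\le\ell$,
$$
D^p(\A,m):=\{\theta\in\wedge^p\Der S\mid
\theta(\alpha_H,S,\ldots,S)\subset\alpha_H^{m(H)}S\ \mbox{for all } H\in\A\}.
$$
We call $(\A,m)$ \textbf{tame} if $\pd_SD^p(\A,m)\le\ell-p$ for every $p$.

(2)\,\, The \textbf{Solomon-Terao bi-polynomial} is
$$
\Psi(\A,m;x,t):=\sum_{p=0}^\ell\Hilb(D^p(\A,m);x)\,(t(x-1)-1)^p.
$$
For $d\ge1$, the \textbf{Solomon-Terao polynomial of order $d+1$} is
$$
ST_{d+1}(\A,m;x):=\Psi(\A,m;x,-(1+x+\cdots+x^{d-1})).
$$
We abbreviate $ST_2(\A,m;x)=\Psi(\A,m;x,-1)$ to $ST(\A,m;x)$.
\end{define}

Solomon and Terao \cite{ST} proved that the series $\Psi(\A;x,t)$ is a polynomial,
and that $(-1)^\ell\Psi(\A;1,t)$ is the characteristic polynomial of $\A$. Abe,
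Terao and Wakefield \cite{ATW} extended the polynomiality to multiarrangements.
For an ideal subarrangement of a Weyl arrangement, $ST(\A;x)$ records the Betti
numbers of a regular nilpotent Hessenberg variety \cite{AHMMS}. For tame $\A$, it
is the Hilbert series of the Solomon-Terao algebra of Abe, Maeno, Murai and Numata,
who made a conjecture on the top degree of this algebra
\cite[Conjecture 5.12]{AMMN}. Abe answered it in the tame case as follows.

\begin{theorem}[Theorems 1.7, 3.5 and 3.7, \cite{A}]
If $\A$ is tame, then $ST(\A;x)$ is monic of degree $|\A|$. More generally, if
$(\A,m)$ is tame, then $ST_{d+1}(\A,m;x)$ is monic of degree $|m|+\ell(d-1)$.
\label{Abe}
\end{theorem}

The proof in \cite{A} bounds the Castelnuovo-Mumford regularity of $D^p(\A,m)$.
This is done by a double induction which follows an argument of M.~Saito and uses
the approximation theorem of Derksen and Sidman \cite{DS}. Tameness turns that
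bound into a bound on the numerators of the Hilbert series, and the polynomiality
theorem finishes the proof. Recently Cai, Chen, Zeng and Zhang
\cite[Theorem 1.1]{CCZZ} proved the conjecture on the algebra for all arrangements
over $\CC$, by combining Abe's regularity bound with spectral sequences of local
cohomology. For non-tame $\A$, however, $ST(\A;x)$ is the Euler characteristic of a
complex with non-zero higher homology \cite[Theorem 1.3]{CCZZ}, and the algebra is
only the zeroth homology.

The purpose of this article is to give an elementary proof of Theorem \ref{Abe},
in the following stronger form. To our knowledge the non-tame case is new.

\begin{theorem}
Let $(\A,m)$ be any multiarrangement, let $d\ge1$ and put $r:=n+\ell(d-1)$. Then
$$
ST_{d+1}(\A,m;x)-x^n(1+x+\cdots+x^{d-1})^\ell
$$
is a polynomial of degree at most $r-d$. In particular, $ST_{d+1}(\A,m;x)$ is monic
of degree $r$, and $ST(\A;x)$ is monic of degree $|\A|$ for every arrangement $\A$.
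\label{main1}
\end{theorem}

We also recover and extend Abe's description of the next coefficient
\cite[Theorems 1.9 and 3.8]{A}.

\begin{theorem}
Let $\A$ be essential, and let $\beta_{i,n}$ be the number of summands $S[-n]$ in the
$i$-th term of a minimal free resolution of $D^{\ell-1}(\A,m)$. Then
$$
ST(\A,m;x)=1+\ell x+\cdots+(\ell+a)x^{n-1}+x^n,\qquad
a=\sum_{i\ge1}(-1)^{i-1}\beta_{i,n}.
$$
In particular, $a=\beta_{1,n}\ge0$ when $(\A,m)$ is tame.
\label{main2}
\end{theorem}

Theorem \ref{main1} is read off from the following expansion, in which the
polynomiality of $\Psi$ is visible term by term.

\begin{theorem}
There are polynomials $h_{X,p}(x)\in\Z_{\ge0}[x]$ of degree at most $n-\codim X$
such that
$$
\Psi(\A,m;x,t)=x^n(-t)^\ell+
\sum_{\substack{X\in L(\A)\\ 0\le p<\codim X}}
h_{X,p}(x)\,(-t)^{\dim X}\,(t(x-1)-1)^p.
$$
\label{formula}
\end{theorem}

The idea is to divide a logarithmic derivation by $Q$ and to expand its
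coefficients in partial fractions. Being logarithmic then means that certain
constant linear combinations of the coefficients have no pole along a given
hyperplane. The expansion is linear and creates no new poles, so each of its
parts is again logarithmic.

\begin{rem}
The partial fraction expansion itself is not new. Decompositions of this kind are
due to Brion and Vergne \cite{BV} and Terao \cite{T}; see also Berget \cite{Be}.
The closest one is that of Horiuchi and Terao \cite[\S3]{HT}. Proposition \ref{pf}
below is a version of it with bounded pole orders, and the use of the order of
vanishing along $X$ to prove directness is theirs. Our contribution is to apply it
to the modules $D^p(\A,m)$. We prove everything that we need, and none of the
results cited above is used in \S2 or \S3.
\end{rem}

\section{Preliminaries}

Let $R:=Q^{-1}S$, graded by the degree of rational functions. An element of $R$
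\textbf{has no pole along} $H\in\A$ if it lies in $\alpha_H^{m(H)}R$. By a
\textbf{denominator} we mean a product $q=\prod_H\alpha_H^{a_H}$ with
$0\le a_H\le m(H)$. We put $X(q):=\bigcap_{a_H>0}H$, so that $X(1)=V$.

For each $X\in L(\A)$, of codimension $c$ say, fix linear coordinates
$$
y^X=(y_1,\ldots,y_c),\qquad z^X=(z_1,\ldots,z_{\ell-c})
$$
on $V$ such that $X=\{y_1=\cdots=y_c=0\}$. We drop the superscript when $X$ is
clear. All tensor products are over $\K$.

\begin{define}
For $X\in L(\A)$, let $G_X\subset\K(y)$ be the $\K$-span of the fractions $1/q$,
where $q$ runs over the denominators with $X(q)=X$. Let
$$
R_X:=G_X\cdot\K[z]\simeq G_X\otimes\K[z].
$$
\end{define}

A denominator with $X(q)=X$ has at least $\codim X$ linear factors. Hence $G_X$ is
a finite dimensional graded space, and
\begin{equation}
(G_X)_{-k}=0\quad\mbox{unless}\quad\codim X\le k\le n.
\label{range}
\end{equation}

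\begin{prop}[cf.\ \S3, \cite{HT}]
We have $R=\bigoplus_{X\in L(\A)}R_X$. If $f\in R$ has no pole along $H$, then none of
its components has a pole along $H$.
\label{pf}
\end{prop}

\noindent
\textbf{Proof}.
Let $g\in S$, let $q$ be a denominator and let $X=X(q)$. The linear factors of $q$
generate the ideal $(y_1,\ldots,y_c)$. So there are $g_0\in\K[z]$ and $g_H\in S$ with
$$
\frac{g}{q}=\frac{g_0}{q}+\sum_{\alpha_H\mid q}\frac{g_H}{q/\alpha_H}.
$$
The first term lies in $R_X$. By induction on $\deg q$,
\begin{equation}
q^{-1}S=\sum_{Y\in L(\A)}(R_Y\cap q^{-1}S).
\label{span}
\end{equation}
The cases $q=Q$ and $q=Q/\alpha_H^{m(H)}$ of (\ref{span}) give the two assertions,
once we know that the sum of the $R_Y$ is direct.

Suppose that $\sum_{Y,j}f_{Y,j}=0$, where the $f_{Y,j}\in(G_Y)_{-j}\cdot\K[z^Y]$ are
not all zero. Choose $f_{X,k}\neq0$ with $k$ as large as possible and, for this $k$,
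with $X$ maximal under inclusion. Let $\nu$ be the order of vanishing along $X$,
that is, the valuation on rational functions which sends a polynomial to its lowest
degree in $y^X$. Since $f_{X,k}$ is homogeneous of degree $-k$ in $y^X$, we have
$\nu(f_{X,k})=-k$. Any other non-zero $f_{Y,j}$ is a sum of fractions $g/q$ with
$g\in S$, $\deg q=j$ and $X(q)=Y$. Either $j<k$, or else $j=k$ and $Y\not\supset X$,
in which case some factor of $q$ does not vanish on $X$. In both cases $\nu(q)<k$,
so $\nu(f_{Y,j})>-k$. Thus $\sum f_{Y,j}$ has order $-k$ and is not zero, a
contradiction. \owari

\section{Proofs}

Put $M^p:=Q^{-1}D^p(\A,m)$ and $M:=\bigoplus_pM^p$. Let $\iota_H$ be the contraction
with $\alpha_H$ on the exterior algebra $\wedge V$, acting on $R\otimes\wedge V$
through the second factor. Since $\iota_H\theta=\theta(\alpha_H,-,\ldots,-)$, the
definition of $D^p(\A,m)$ reads
\begin{equation}
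M=\{\theta\in R\otimes\wedge V\mid
\iota_H\theta\mbox{ has no pole along $H$, for all }H\in\A\},
\label{M}
\end{equation}
where the condition on poles applies to each coefficient. For $X\in L(\A)$ of
codimension $c$, define
$$
N_X^p:=M\cap\bigl(G_X\otimes\wedge^p\langle\partial_{y_1},\ldots,\partial_{y_c}\rangle_\K\bigr),
\qquad N_X:=\bigoplus_{p=0}^cN_X^p.
$$
Note that $X=\langle\partial_{z_1},\ldots,\partial_{z_{\ell-c}}\rangle_\K$ as a subspace
of $V$.

\begin{prop}
(1)\,\, Multiplication gives an isomorphism of vector spaces
$$
\bigoplus_{X\in L(\A)}N_X\otimes\K[z^X]\otimes\wedge X\ \simeq\ M,
$$
which preserves both the degree and the exterior degree.

(2)\,\, $N_V=\K$, and $N_X^c=0$ if $c=\codim X>0$.
\label{decomp}
\end{prop}

\noindent
\textbf{Proof}.
(1)\,\, Write $\theta\in M$ as $\sum_X\theta_X$ with $\theta_X\in R_X\otimes\wedge V$.
The components of $\iota_H\theta$ are the $\iota_H\theta_X$, and by Proposition
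\ref{pf} they have no pole along $H$. So every $\theta_X$ lies in $M$, and
$M=\bigoplus_X M\cap(R_X\otimes\wedge V)$.

An element of $R_X\otimes\wedge V$ is uniquely a finite sum
$$
\theta=\sum_{\gamma,I}z^\gamma\,\theta_{\gamma,I}\wedge\partial_{z_I},\qquad
\theta_{\gamma,I}\in G_X\otimes\wedge\langle\partial_{y_1},\ldots,\partial_{y_c}\rangle_\K,
$$
where $z^\gamma$ and $\partial_{z_I}$ run over the monomial bases of $\K[z]$ and
$\wedge X$. We have to show that $\theta\in M$ if and only if all
$\theta_{\gamma,I}\in M$. If $H\not\supset X$, then no element of $R_X$ has a pole along
$H$, so $H$ imposes no condition. If $H\supset X$, then $\alpha_H\in\K[y]$, and so
$$
\iota_H\theta=\sum_{\gamma,I}z^\gamma\,(\iota_H\theta_{\gamma,I})\wedge\partial_{z_I}.
$$
A power of $\alpha_H$ divides an element of $\K[y][z]$ exactly when it divides the
coefficient of each $z^\gamma$. Therefore $\iota_H\theta$ has no pole along $H$
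exactly when no $\iota_H\theta_{\gamma,I}$ has one.

(2)\,\, Clearly $N_V=G_V=\K$. Let $c>0$ and
$g\,\partial_{y_1}\wedge\cdots\wedge\partial_{y_c}\in N_X^c$. For $H\supset X$ we have
$\iota_H(\partial_{y_1}\wedge\cdots\wedge\partial_{y_c})\neq0$, so $g$ has no pole along
$H$. Since $g\in G_X$ has no other poles, it is a polynomial. Then $g=0$ by
(\ref{range}). \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{formula}}.
Put $h_{X,p}(x):=x^n\Hilb(N_X^p;x)$. By (\ref{range}), this is a polynomial of degree
at most $n-\codim X$. Taking Hilbert series in Proposition \ref{decomp}, with a
variable $u$ for the exterior degree, we obtain
\begin{equation}
\begin{split}
\sum_{p=0}^\ell\Hilb(D^p(\A,m);x)\,u^p
={}&x^n\Bigl(\frac{1+u}{1-x}\Bigr)^{\ell}\\
&+\sum_{\substack{X\in L(\A)\\ 0\le p<\codim X}}
h_{X,p}(x)\Bigl(\frac{1+u}{1-x}\Bigr)^{\dim X}u^p.
\end{split}
\label{hilb}
\end{equation}
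For $u=t(x-1)-1$ we have $(1+u)/(1-x)=-t$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main1}}.
Substitute $-t=1+x+\cdots+x^{d-1}$ in Theorem \ref{formula}, so that
$t(x-1)-1=-x^d$. The first term becomes $x^n(1+x+\cdots+x^{d-1})^\ell$. With
$c=\codim X$, the term indexed by $(X,p)$ becomes a polynomial of degree at most
$$
(n-c)+(\ell-c)(d-1)+dp=r-d(c-p)\le r-d,
$$
because $p<c$. \owari
\medskip

This finishes the proof of Theorem \ref{Abe} as well. We turn to the next
coefficient.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main2}}.
We have $ST(\A,m;x)=\sum_p(-x)^p\Hilb(D^p(\A,m);x)$, where $D^0(\A,m)=S$ and
$D^1(\A,m)_0=\bigcap_{H\in\A}H=0$. This gives the terms $1+\ell x$.

By (\ref{hilb}), each $f_p:=(1-x)^\ell\Hilb(D^p(\A,m);x)$ is a polynomial of degree at
most $n$, and $f_\ell=x^n$. The coefficient of $x^n$ in $f_{\ell-1}$ is
$\sum_{i\ge0}(-1)^i\beta_{i,n}=\beta_{0,n}-a$. Compare the coefficients of
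$x^{n+\ell-1}$ in
$$
(1-x)^\ell ST(\A,m;x)=\sum_{p=0}^\ell(-x)^pf_p.
$$
Since $ST(\A,m;x)$ is monic of degree $n$, its coefficient of $x^{n-1}$ is
$\ell+a-\beta_{0,n}$.

To see that $\beta_{0,n}=0$, we show that the $S$-module $M^{\ell-1}$ is generated in
negative degrees. In Proposition \ref{decomp}, a summand with $X\neq V$ is generated
over $\K[z^X]$ by $N_X\otimes\wedge X$, which lies in negative degrees. The summand
of $M^{\ell-1}$ with $X=V$ is $S\otimes\wedge^{\ell-1}V$. As $\A$ is essential, we may
take $x_i=\alpha_{H_i}$ with $H_i\in\A$. This summand is generated by the elements
$\xi_i:=\bigwedge_{j\neq i}\partial_{x_j}$. Since $\iota_{H_i}\xi_i=0$, we have
$\xi_i/x_i\in M^{\ell-1}$ by (\ref{M}), so $\xi_i$ is a multiple of an element of
degree $-1$.

Finally, if $(\A,m)$ is tame, then $\beta_{i,n}=0$ for $i\ge2$. \owari

\section{Examples}

We compare our results with two computations in \cite{A}.

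\begin{example}
Let $\ell=3$ and $Q=x_1x_2x_3(x_1+x_2+x_3)$. Each of the four planes has
$h_{X,0}=x^3$. Each of the six lines has $h_{X,0}=x^2$ and $h_{X,1}=0$. For
$X=\{0\}$ we have $G_X=Q^{-1}S_{\le1}$, so $N_X^p=Q^{-1}D^p(\A)_{\le1}$. Here
$D^1(\A)_{\le1}$ is spanned by the Euler derivation. Also $D^2(\A)_{\le1}=0$, because
$x_ix_j$ divides the coefficient of $\partial_{x_i}\wedge\partial_{x_j}$ in any element
of $D^2(\A)$. Theorem \ref{formula} gives
\begin{align*}
\Psi(\A;x,t)&=-x^4t^3+4x^3t^2-6x^2t+(1+3x)+x(t(x-1)-1)\\
&=-x^4t^3+4x^3t^2-(5x^2+x)t+2x+1.
\end{align*}
Thus $ST(\A;x)=x^4+4x^3+5x^2+3x+1$, in agreement with \cite[Example 4.1]{A}.
\end{example}

\begin{example}
Let $\B$ consist of the nine hyperplanes in $\R^4$ given by
$$
x_i,\quad x_1+x_i\quad(2\le i\le4),\qquad x_1+x_i+x_j\quad(2\le i<j\le4).
$$
According to \cite[Example 4.3]{A}, $\B$ is not tame and
$ST(\B;x)=x^9+3x^8+\cdots$. Theorem \ref{Abe} does not apply to $\B$, but Theorem
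\ref{main1} accounts for the leading term $x^9$. In Theorem \ref{main2} we have
$a=-1$, so the inequality $a\ge0$ can fail without tameness.
\end{example}

\begin{thebibliography}{99}

\bibitem{A}
T. Abe, Solomon-Terao polynomials and Castelnouvo-Mumford regularity of hyperplane
arrangements. arXiv:2509.10047 (2025).

\bibitem{AHMMS}
T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, Hessenberg varieties and
hyperplane arrangements. \textit{J. Reine Angew. Math.} \textbf{764} (2020), 241--286.

\bibitem{AMMN}
T. Abe, T. Maeno, S. Murai and Y. Numata, Solomon-Terao algebra of hyperplane
arrangements. \textit{J. Math. Soc. Japan} \textbf{71} (2019), 1027--1047.

\bibitem{ATW}
T. Abe, H. Terao and M. Wakefield, The characteristic polynomial of a
multiarrangement. \textit{Adv. Math.} \textbf{215} (2007), 825--838.

\bibitem{Be}
A. Berget, Products of linear forms and Tutte polynomials.
\textit{European J. Combin.} \textbf{31} (2010), 1924--1935.

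\bibitem{BV}
M. Brion and M. Vergne, Arrangement of hyperplanes I: Rational functions and
Jeffrey-Kirwan residue. \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{32} (1999),
715--741.

\bibitem{CCZZ}
H. Cai, H. Chen, S. Zeng and S. Zhang, Solomon--Terao algebras: top degree,
dimension, and homology. arXiv:2610.16951 (2026).

\bibitem{DS}
H. Derksen and J. Sidman, Castelnuovo-Mumford regularity by approximation.
\textit{Adv. Math.} \textbf{188} (2004), 104--123.

\bibitem{HT}
H. Horiuchi and H. Terao, The Poincar\'e series of the algebra of rational functions
which are regular outside hyperplanes. \textit{J. Algebra} \textbf{266} (2003),
169--179.

\bibitem{ST}
L. Solomon and H. Terao, A formula for the characteristic polynomial of an
arrangement. \textit{Adv. Math.} \textbf{64} (1987), 305--325.

\bibitem{T}
H. Terao, Algebras generated by reciprocals of linear forms.
\textit{J. Algebra} \textbf{250} (2002), 549--558.

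\end{thebibliography}

\end{document}
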